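\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A determinant proof of the KNS conjecture: $D_r$ case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lee's theorem that the Kuniba--Nakanishi--Suzuki (KNS)
conjecture holds in type $D_r$. At the three end nodes of the Dynkin diagram, the
quantum dimensions of the Kirillov--Reshetikhin modules are products of sines, whose
symmetry, zeros and periodicity can be read off directly. At the other nodes they are
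Toeplitz determinants in the first of these products, and the determinants inherit all
three properties. The proof needs neither the affine Weyl group, nor the branching rule
at the inner nodes, nor any prior result on positive solutions of restricted $Q$-systems.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
The $Q$-system of a simply laced Dynkin diagram with nodes $I=\{1,\dots,r\}$ consists of
the equations
\begin{equation}\label{Qsys}
Q^{(a)}_0=1,\qquad
\bigl(Q^{(a)}_m\bigr)^2=Q^{(a)}_{m-1}Q^{(a)}_{m+1}+\prod_{b\sim a}Q^{(b)}_m
\qquad(a\in I,\ m\ge1),
\end{equation}
where $b\sim a$ means that the nodes $a$ and $b$ are adjacent. To restrict it to a level
$k\ge1$, one keeps the equations with $m<k$ and requires $Q^{(a)}_k=1$ for every $a$.

Restricted $Q$-systems arise in Nahm's work on modular $q$-series \cite{Nahm} and in the
dilogarithm identities of conformal field theory \cite{Kir,Nakanishi}. The arguments of
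the dilogarithm in these identities are formed from a solution in positive real numbers,
so one would like a formula for such a solution. The KNS conjecture provides one in terms
of characters.

\subsection{Notation}
Let $\mathfrak g$ be the simple Lie algebra of type $D_r$, $r\ge4$, with Coxeter number
$h=2r-2$. We fix an integer $k\ge1$ and put
\[
N=k+h,\qquad [x]=\sin\frac{\pi x}{N}.
\]
Thus $[N-x]=[x]$ and $[x+N]=-[x]$, and $[x]>0$ for $0<x<N$.

In a basis $\eps_1,\dots,\eps_r$ which is orthonormal for the form $(\cdot|\cdot)$, the
positive roots are $\eps_i\pm\eps_j$ with $i<j$. The fundamental weights are
$\omega_a=\eps_1+\dots+\eps_a$ for $a\le r-2$ and
\[
\omega_{r-1}=\tfrac12(\eps_1+\dots+\eps_{r-1}-\eps_r),\qquad
\omega_{r}=\tfrac12(\eps_1+\dots+\eps_{r-1}+\eps_r).
\]
We call $1,r-1,r$ the end nodes and $2,\dots,r-2$ the inner nodes. The Weyl vector is
$\rho=\sum_i(r-i)\eps_i$, and the height of a root $\alpha$ is $(\rho|\alpha)$. The
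highest root $\theta=\eps_1+\eps_2$ is dominant, has height $h-1$, and satisfies
$(\omega_a|\theta)\le2$ for all $a$.

We write $P$ for the weight lattice and $\chi_\lambda\in\Z[P]$ for the irreducible
character with highest weight $\lambda$. Elements of $\Z[P]$ are evaluated at a vector
$\mu$ by the rule $e^\lambda(\mu)=\exp\bigl(2\pi\sqrt{-1}\,(\lambda|\mu)\bigr)$.

\subsection{The KNS conjecture and the main theorem}
For $a\in I$ and $m\ge0$, let $W^{(a)}_m$ be a Kirillov--Reshetikhin (KR) module of highest
weight $m\omega_a$ over the quantum affine algebra $U_q(\hat{\mathfrak g})$, where $q$ is
not a root of unity. From now on $Q^{(a)}_m\in\Z[P]$ is the character of its restriction
to $U_q(\mathfrak g)$, and
\[
z^{(a)}_m=Q^{(a)}_m\Bigl(\frac{\rho}{k+h}\Bigr).
\]

\begin{conjecture}[{\cite[Conjecture 14.2]{KNS11}}]\label{KNS}
For every $a\in I$:
\begin{enumerate}
\item (positivity) $z^{(a)}_m>0$ for $0\le m\le k$;
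\item (symmetry) $z^{(a)}_m=z^{(a)}_{k-m}$ for $1\le m\le k-1$;
\item (unit boundary condition) $z^{(a)}_k=1$;
\item (unimodality) $z^{(a)}_{m-1}<z^{(a)}_m$ for $1\le m\le\lfloor k/2\rfloor$;
\item (vanishing) $z^{(a)}_{k+n}=0$ for $1\le n\le h-1$.
\end{enumerate}
\end{conjecture}

The conjecture goes back to Kirillov \cite{Kir} and to Kuniba, Nakanishi and Suzuki
\cite{KNS94}. Lee \cite{Lee13} proved it in type $D_r$ and also determined
$z^{(a)}_{k+h}$. His theorem is the following statement, with $m=0$ in \eqref{period}.

\begin{maintheorem}
Conjecture \ref{KNS} holds in type $D_r$. Furthermore, for all $m\ge0$,
\begin{equation}\label{period}
z^{(a)}_{m+k+h}=\sigma_a\,z^{(a)}_m,\qquad\text{where}\quad
\sigma_a=\begin{cases}1&\text{if }a\le r-2,\\
(-1)^{r(r-1)/2}&\text{if }a=r-1,r.\end{cases}
\end{equation}
In particular $z^{(a)}_{k+h}=-1$ if $a\in\{r-1,r\}$ and $r\equiv2,3\pmod4$, and
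$z^{(a)}_{k+h}=1$ in all other cases.
\end{maintheorem}

Lee starts from the explicit decomposition of every $Q^{(a)}_m$ into irreducible
characters. He cancels and matches terms near $m=k/2$ by means of the affine Weyl group
and the automorphisms of the extended Dynkin diagram, in four cases according to the
parities of $a$ and $k$. He then glues two half solutions, obtains unimodality from a
theorem of his thesis on positive solutions, and reaches $m>k$ by two further inductions.
In \cite{Lee17} he carries out the gluing in the fusion ring, for all classical types. In
type $E$, Gleitz \cite{Gle} treats the end nodes first and moves inwards by \eqref{Qsys}.
Along the long arm of $D_r$, that recursion divides by $z^{(a-1)}_m$ in order to find
$z^{(a+1)}_m$, so it is obstructed by the zeros in (5).

We also move inwards, but through a Toeplitz determinant, which involves no division. The
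determinant formula is known. It appears in the work of Nahm and Keegan
\cite[proof of Theorem 3.4]{NK} on complex solutions of $Q$-systems of types $A$ and $D$.
In type $A$ they also use such determinants to derive zeros and periodicity from an
assumed boundary condition \cite[Theorems 2.11 and 2.12]{NK}. The step added here is to
extend $z^{(1)}_m$ to all $m\in\Z$ and to observe that its symmetry, zeros and periodicity
pass to its Toeplitz determinants (Lemma \ref{key}). This gives (2), (3), (5) and
\eqref{period} together, and (1) and (4) then take a few lines each.

The other steps have precedents, and we prove them again. The sine products at the end
nodes are used in \cite{Lee13,Gle}, and the symmetry of root heights in Proposition
\ref{ends} is the device of \cite[\S3.5]{Gle} for $E_6$. Our argument for positivity when
$m\le k/2$ is that of \cite[\S3.2]{Gle}, a paper which also makes use of log-concavity.

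Section \ref{review} lists the results that we quote. Section \ref{prelim} treats the end
nodes and the determinants, and Section \ref{mainproof} deduces the Main Theorem.

\section{Review on characters and determinants}\label{review}

We quote three standard results. The first is about unspecialized characters and does not
involve the level.

\begin{theorem}\label{KR}
The characters $Q^{(a)}_m$ have the following properties.
\begin{enumerate}
\item[(i)] They satisfy \eqref{Qsys}.
\item[(ii)] $Q^{(a)}_m=\chi_{m\omega_a}$ if $a$ is an end node.
\item[(iii)] Each $Q^{(a)}_m$ is a nonempty sum of irreducible characters $\chi_\lambda$
for which $m\omega_a-\lambda$ is a nonnegative combination of simple roots.
\end{enumerate}
\end{theorem}

See \cite{Nakajima,Her} for (i) and \cite{Cha} for (ii) and (iii). Part (iii) only
expresses that $W^{(a)}_m$ has highest weight $m\omega_a$. All three are also taken as
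known in \cite{Lee13}.

The second is Weyl's product formula for the quantum dimension; see
\cite[Section 16.3]{DMS}. For every dominant weight $\lambda$,
\begin{equation}\label{Weyl}
\chi_\lambda\Bigl(\frac\rho N\Bigr)
=\prod_{\alpha>0}\frac{[(\lambda+\rho|\alpha)]}{[(\rho|\alpha)]}.
\end{equation}

The third is the Desnanot--Jacobi identity for Toeplitz matrices; see
\cite[Theorem 2.1]{NK}. For a function $x$ from $\Z$ to a commutative ring, put
\[
T_ax(m)=\det\bigl(x(m+i-j)\bigr)_{1\le i,j\le a},\qquad T_0x(m)=1.
\]
Then, for $a\ge1$ and $m\in\Z$,
\begin{equation}\label{DJ}
T_{a-1}x(m)\,T_{a+1}x(m)=\bigl(T_ax(m)\bigr)^2-T_ax(m-1)\,T_ax(m+1).
\end{equation}
Here $T_{a-1}x(m)$ is the central minor of the matrix defining $T_{a+1}x(m)$, and the
factors on the right are its four corner minors of size $a$.

\section{Preliminary computations}\label{prelim}

\begin{definition}
A function $f:\Z\to\mathbb R$ is \emph{admissible of sign} $\sigma\in\{1,-1\}$ if
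\begin{align}
&f(0)=1,\quad f(-1)=f(-2)=\dots=f(1-h)=0,\label{A1}\\
&f(k-m)=f(m)\quad\text{for all }m\in\Z,\label{A2}\\
&f(m+N)=\sigma f(m)\quad\text{for all }m\in\Z.\label{A3}
\end{align}
\end{definition}

We will show that every sequence $(z^{(a)}_m)_{m\ge0}$ extends to an admissible function.

\begin{proposition}\label{ends}
For each end node $a$ there is an admissible function $f_a$ of sign $\sigma_a$ such that
$z^{(a)}_m=f_a(m)$ for $m\ge0$.
\end{proposition}

\begin{proof}
For a positive root $\alpha$ we have $(\omega_a|\alpha)\in\{0,1\}$. Let $H_a$ be the
multiset of heights of the positive roots with $(\omega_a|\alpha)=1$, and define
\[
f_a(m)=\prod_{n\in H_a}\frac{[m+n]}{[n]}\qquad(m\in\Z).
\]
Theorem \ref{KR}(ii) and \eqref{Weyl} give $z^{(a)}_m=f_a(m)$ for $m\ge0$.

The roots in question are $\eps_1\pm\eps_j$ for $a=1$ and $\eps_i+\eps_j$ for $a=r$. The
case $a=r-1$ is obtained from $a=r$ by $\eps_r\mapsto-\eps_r$, which fixes $\rho$. Hence,
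as multisets,
\[
H_1=\{1,2,\dots,h-1\}\sqcup\{h/2\},\qquad
H_{r-1}=H_r=\{i+j: 0\le i<j\le r-1\}.
\]
In each case the values that occur are exactly $1,\dots,h-1$, which gives \eqref{A1}. Each
multiset is invariant under $n\mapsto h-n$; for the second, replace $(i,j)$ by
$(r-1-j,\,r-1-i)$. As $[k-m+n]=[m+h-n]$, this gives \eqref{A2}. Finally, \eqref{A3} holds
with sign $(-1)^{|H_a|}$, which is $\sigma_a$ because $|H_1|=2r-2$ and $|H_r|=r(r-1)/2$.
\end{proof}

\begin{lemma}\label{key}
If $f$ is admissible of sign $1$ and $1\le a\le h-1$, then so is $T_af$.
\end{lemma}

\begin{proof}
Let $M(m)=\bigl(f(m+i-j)\bigr)_{1\le i,j\le a}$. Then $M(m+N)=M(m)$, which gives
\eqref{A3}. Since $f(k-m+i-j)=f(m+j-i)$, the matrix $M(k-m)$ is the transpose of $M(m)$,
which gives \eqref{A2}.

The matrix $M(0)$ is lower unitriangular, so $T_af(0)=1$. For $1\le n\le h-1$, consider
row $i=\min(n,a)$ of $M(-n)$. The arguments $-n+i-j$ in this row satisfy
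\[
1-h\le-\max(n,a)\le-n+i-j\le-1\qquad(1\le j\le a).
\]
So the row is zero and $T_af(-n)=0$, which completes \eqref{A1}.
\end{proof}

\begin{proposition}\label{inner}
For $1\le a\le r-2$ and $m\ge0$, we have $z^{(a)}_m=T_af_1(m)$.
\end{proposition}

\begin{proof}
Put $x(n)=Q^{(1)}_n$ for $n\ge0$ and $x(n)=0$ for $n<0$, and set $Q^{(0)}_m=1$. We claim
that $Q^{(a)}_m=T_ax(m)$ in $\Z[P]$ for $0\le a\le r-2$ and $m\ge0$. This is clear for
$a=0,1$, and also for $m=0$, where the matrix is unitriangular. For $1\le a\le r-3$ and
$m\ge1$, Theorem \ref{KR}(i) says that
\[
Q^{(a-1)}_mQ^{(a+1)}_m=\bigl(Q^{(a)}_m\bigr)^2-Q^{(a)}_{m-1}Q^{(a)}_{m+1}.
\]
This is the recursion \eqref{DJ}. Since $Q^{(a-1)}_m$ is a nonzero element of the integral
domain $\Z[P]$, the claim follows by induction on $a$.

Now evaluate at $\rho/N$. By Proposition \ref{ends} and \eqref{A1}, $x(n)$ becomes
$f_1(n)$ for every $n\ge1-h$. This covers all entries of the determinant, because
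$m+i-j\ge1-a>1-h$.
\end{proof}

\section{Proof of the main theorem}\label{mainproof}

For an inner node $a$, put $f_a=T_af_1$. By Section \ref{prelim}, for every $a\in I$ the
function $f_a$ is admissible of sign $\sigma_a$, and $z^{(a)}_m=f_a(m)$ for $m\ge0$.

\begin{theorem}\label{main1}
Properties (2), (3) and (5) of Conjecture \ref{KNS} hold, and so does \eqref{period}.
\end{theorem}

\begin{proof}
Property (2) follows from \eqref{A2}, and \eqref{period} from \eqref{A3}. By \eqref{A2}
and \eqref{A1}, we have $z^{(a)}_k=f_a(0)=1$ and $z^{(a)}_{k+n}=f_a(-n)=0$ for
$1\le n\le h-1$.
\end{proof}

\begin{theorem}\label{main2}
Properties (1) and (4) of Conjecture \ref{KNS} hold.
\end{theorem}

\begin{proof}
By \eqref{A2}, it is enough to prove (1) for $0\le m\le k/2$. Let $\chi_\lambda$ occur in
$Q^{(a)}_m$. Since $\theta$ is dominant, Theorem \ref{KR}(iii) gives
$(\lambda|\theta)\le m(\omega_a|\theta)\le2m\le k$. Therefore every positive root $\alpha$
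satisfies
\[
0<(\rho|\alpha)\le(\lambda+\rho|\alpha)\le(\lambda+\rho|\theta)\le k+h-1<N.
\]
All the sines in \eqref{Weyl} are then positive, so $z^{(a)}_m$ is a nonempty sum of
positive numbers.

For (4), put $t_m=z^{(a)}_m/z^{(a)}_{m-1}>0$ for $1\le m\le k$. From \eqref{Qsys} and (1)
we get $(z^{(a)}_m)^2>z^{(a)}_{m-1}z^{(a)}_{m+1}$ for $1\le m<k$, that is,
$t_1>t_2>\dots>t_k$. By \eqref{A2} we have $t_{k+1-m}=1/t_m$. If $1\le m\le k/2$, then
$m<k+1-m$, so $t_m>1/t_m$ and hence $t_m>1$.
\end{proof}

Theorems \ref{main1} and \ref{main2} together prove the Main Theorem.

\begin{example}
Take $r=5$ and $k=4$, the case worked out in \cite{Lee13}. Put $u=2+\sqrt3$ and
$v=2+2\sqrt3$. The function $f_1$ has period $12$, and its values at $0,1,\dots,11$ are
$1,u,v,u,1$ followed by seven zeros. The numbers $z^{(3)}_m$ for $m=1,3,4,5$ are
\[
\begin{vmatrix}u&1&0\\v&u&1\\u&v&u\end{vmatrix},\qquad
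\begin{vmatrix}u&v&u\\1&u&v\\0&1&u\end{vmatrix},\qquad
\begin{vmatrix}1&u&v\\0&1&u\\0&0&1\end{vmatrix},\qquad
\begin{vmatrix}0&1&u\\0&0&1\\0&0&0\end{vmatrix},
\]
so $z^{(3)}_1=z^{(3)}_3$, $z^{(3)}_4=1$ and $z^{(3)}_5=0$ without any computation. The
values of $z^{(a)}_m$ for $0\le m\le12$ are as follows.
\[
\begin{array}{c|cccc}
m&a=1&a=2&a=3&a=4,5\\\hline
0,\,4,\,12&1&1&1&1\\
1,\,3&2+\sqrt3&5+2\sqrt3&8+4\sqrt3&3+\sqrt3\\
2&2+2\sqrt3&9+4\sqrt3&16+10\sqrt3&4+2\sqrt3\\
5,\dots,11&0&0&0&0
\end{array}
\]
\end{example}

\begin{thebibliography}{KNS11}

\bibitem[Cha01]{Cha}
V.~Chari, \emph{On the fermionic formula and the Kirillov--Reshetikhin conjecture},
Int. Math. Res. Not. (2001), no.~12, 629--654.

\bibitem[DMS97]{DMS}
P.~Di~Francesco, P.~Mathieu, and D.~S\'en\'echal, \emph{Conformal field theory},
Springer, New York, 1997.

\bibitem[Gle14]{Gle}
A.-S.~Gleitz, \emph{On the KNS conjecture in type $E$}, Ann. Comb. \textbf{18} (2014),
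617--643. Section numbers refer to arXiv:1307.2738.

\bibitem[Her06]{Her}
D.~Hernandez, \emph{The Kirillov--Reshetikhin conjecture and solutions of $T$-systems},
J. Reine Angew. Math. \textbf{596} (2006), 63--87.

\bibitem[Kir89]{Kir}
A.~N.~Kirillov, \emph{Identities for the Rogers dilogarithm function connected with simple
Lie algebras}, J. Soviet Math. \textbf{47} (1989), 2450--2459.

\bibitem[KNS94]{KNS94}
A.~Kuniba, T.~Nakanishi, and J.~Suzuki, \emph{Functional relations in solvable lattice
models. I. Functional relations and representation theory}, Internat. J. Modern Phys. A
\textbf{9} (1994), 5215--5266.

\bibitem[KNS11]{KNS11}
A.~Kuniba, T.~Nakanishi, and J.~Suzuki, \emph{$T$-systems and $Y$-systems in integrable
systems}, J. Phys. A \textbf{44} (2011), 103001.

\bibitem[Lee13]{Lee13}
C.-h.~Lee, \emph{A proof of the KNS conjecture: $D_r$ case}, J. Phys. A \textbf{46}
(2013), 165201; arXiv:1210.1669.

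\bibitem[Lee17]{Lee17}
C.-h.~Lee, \emph{Positivity and periodicity of $Q$-systems in the WZW fusion ring},
Adv. Math. \textbf{311} (2017), 532--568; arXiv:1302.1467.

\bibitem[Nah07]{Nahm}
W.~Nahm, \emph{Conformal field theory and torsion elements of the Bloch group}, Frontiers
in number theory, physics, and geometry II, Springer, Berlin, 2007, 67--132.

\bibitem[NK09]{NK}
W.~Nahm and S.~Keegan, \emph{Integrable deformations of CFTs and the discrete Hirota
equations}, arXiv:0905.3776.

\bibitem[Nak03]{Nakajima}
H.~Nakajima, \emph{$t$-analogs of $q$-characters of Kirillov--Reshetikhin modules of
quantum affine algebras}, Represent. Theory \textbf{7} (2003), 259--274.

\bibitem[Nak11]{Nakanishi}
T.~Nakanishi, \emph{Dilogarithm identities for conformal field theories and cluster
algebras: simply laced case}, Nagoya Math. J. \textbf{202} (2011), 23--43.

\end{thebibliography}

\end{document}
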